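\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\theenumi}{\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{On the drift of particles in rotational water waves\\ of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study steady periodic water waves of finite depth, with vorticity and without stagnation. For non-positive vorticity we prove that the mean forward drift increases strictly from bed to surface, whatever the amplitude and shape of the wave, and that it still does so after the current has been subtracted. An inequality valid for arbitrary vorticity then determines exactly the vorticity functions for which the drift is always forward, or always monotone. We also show that beneath a symmetric monotone wave the dynamic pressure falls from crest to trough along every streamline.
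\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the transport of fluid by a steady periodic wave over a flat bed. Each time such a wave passes, a particle returns to its former height, but as a rule not to its former horizontal position. The resulting drift was computed for small irrotational waves by Stokes \cite{Stokes}, who found that it points forward and decays with depth. Waves at sea commonly travel on sheared currents, however, and need not be small. Exact rotational waves of large amplitude are known to exist \cite{CS04}, and one would like to know how much of Stokes' picture applies to them.

For irrotational flow the matter is well understood. The forward drift in exact waves was established by Constantin \cite{C06} and, in deep water, by Henry \cite{H06}. For its decay with depth we refer to Constantin and Strauss \cite{CS10}, and to Li and Yang \cite{LY}, who deduce from Hardy's convexity theorem that in deep water the period of the particle motion is monotone and logarithmically convex. These arguments rest on harmonic and analytic functions.

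Less is known in the presence of vorticity. Linear waves are treated in \cite{EV}, where closed orbits are found for large positive vorticity. For exact waves the closest work is that of Ehrnstr\"om \cite[Theorem 4.1]{E}. He considers symmetric waves with a monotone profile and vorticity function $\gamma$, and proves that the drift is forward when $\gamma\le0$. He obtains its increase from bed to surface in two cases: for $\gamma=0$ when the slope is at most $1/\sqrt3$, and for $\gamma<0$ when the wave is close to a laminar flow. We know of no result on the monotonicity of the drift in rotational waves of large amplitude.

Here we prove that the drift is strictly increasing for every wave with $\gamma\le0$. Nothing is assumed about amplitude, slope, symmetry or the number of crests per period, and the profile may overhang. The conclusion is not merely an effect of the shear, for it holds also for the drift relative to the current. For arbitrary $\gamma$ we show that the higher of two streamlines has the larger drift whenever the integral of $\gamma$ between them is non-positive, and that this condition cannot be weakened. We thus obtain necessary and sufficient conditions on $\gamma$, both for the absence of closed paths and for monotonicity. In addition we prove, for symmetric monotone waves of any vorticity, that the dynamic pressure is monotone along each streamline between crest and trough. Its extrema were studied for irrotational waves in \cite{C16}, and for linear waves of constant vorticity in \cite{CGS}.

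Our substitute for complex analysis is the pair formed by the dynamic pressure and the inclination of the streamlines. The Euler equations make these two functions conjugate, and the vorticity does not appear explicitly in the relation between them. That relation is classical. The elliptic equation which it implies for the inclination was used in rigidity problems by Hamel and Nadirashvili \cite{HN} and by Gui, Xie and Xu \cite{GXX}, and the associated energy is compared with the oscillation of the pressure in \cite{GLXX}. What we add is the observation that the integral of a positive convex function of the pressure grows from one streamline to the next.

Section~\ref{sec:formulation} fixes the setting. The pressure is studied in Section~\ref{sec:pressure}, and the main theorems are found in Section~\ref{sec:forward}. Section~\ref{sec:trajectories} interprets them in terms of particle paths, and Section~\ref{sec:comments} discusses their scope.

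\section{Mathematical formulation}\label{sec:formulation}

We keep the sign conventions of \cite{CS04,E}. The \emph{fluid domain} $\Omega$ lies between the bed $y=-d$ and the \emph{free surface} $S$. The latter is a $C^2$ curve above the bed, without self-intersections, and $L$-periodic in the horizontal direction. We assume throughout that $S$ is not a horizontal line. Given $g>0$, a \emph{relative mass flux} $p_0<0$ and a \emph{vorticity function} $\gamma\in C^1([0,-p_0])$, a \emph{wave} is an $L$-periodic solution $\psi\in C^2(\overline\Omega)$ of
\begin{equation}\label{eq:problem}
\begin{cases}
\Delta\psi=-\gamma(\psi)&\text{in }\Omega,\\
|\nabla\psi|^2+2gy=C&\text{on }S,\\
\psi=0&\text{on }S,\\
\psi=-p_0&\text{on }y=-d,
\end{cases}
\end{equation}
with $C$ constant, such that $\nabla\psi\ne0$ in $\overline\Omega$. The velocity $(u,v)$ is given by $\psi_y=u-c$ and $\psi_x=-v$, where $c$ is the wave speed. The customary requirement $u<c$ is stronger than ours. As in \cite{E}, the frame of reference is fixed by
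\begin{equation}\label{eq:frame}
\int_0^L u(x,-d)\,dx=0.
\end{equation}

Put $p=-\psi$. Since $p$ has no critical points, the flow of $\nabla p/|\nabla p|^2$ carries the bed onto each of the level sets of $p$. These are the \emph{streamlines}. They are periodic curves, labelled from $p=p_0$ at the bed to $p=0$ at the surface. We write $S_p$ for one period of a streamline, and $\Omega_p$ for one period of the fluid beneath it. In formulas, $\gamma$ and $\gamma'$ stand for $\gamma(-p)$ and $\gamma'(-p)$.

Define the \emph{relative speed} $V>0$ and the \emph{inclination} $\theta$ by
\[
c-u=V\cos\theta,\qquad v=-V\sin\theta,\qquad \theta=0\ \text{ on the bed}.
\]
The domain is simply connected, so this determines $\theta\in C^1(\overline\Omega)$. It is periodic, because $\theta(x+L,y)-\theta(x,y)$ is continuous, takes values in $2\pi\mathbb Z$, and vanishes on the bed. By Bernoulli's law the \emph{dynamic pressure}, that is, the pressure plus $gy$, equals up to a constant
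\begin{equation}\label{eq:P}
P=\Gamma(p)-\tfrac12V^2,\qquad\text{where}\quad\Gamma(p)=\int_{p_0}^p\gamma(-r)\,dr.
\end{equation}
Note that $\Gamma$ is normalized to vanish at the bed.

Let $\mathbf e=(\cos\theta,\sin\theta)$ and $\mathbf n=(-\sin\theta,\cos\theta)$, and write $f_s=\mathbf e\cdot\nabla f$ and $f_n=\mathbf n\cdot\nabla f$. Thus $\theta_s$ is the curvature of the streamlines, $\operatorname{div}\mathbf e=\theta_n$ and $\operatorname{div}\mathbf n=-\theta_s$. The fields $V\mathbf e=(p_y,-p_x)$ and $V\mathbf n=\nabla p$ have divergence $0$ and $\gamma$, respectively, so that
\begin{equation}\label{eq:V}
V_s=-V\theta_n,\qquad V_n=\gamma+V\theta_s.
\end{equation}
When \eqref{eq:P} is differentiated the vorticity cancels, leaving
\begin{equation}\label{eq:CR}
P_s=V^2\theta_n,\qquad P_n=-V^2\theta_s.
\end{equation}
Equivalently, $P_x=V^2\theta_y$ and $P_y=-V^2\theta_x$.

Two integral formulas will be used repeatedly. For periodic $f\in C^1(\overline\Omega)$,
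\begin{align}
\frac{d}{dp}\int_{S_p}f\,ds&=\int_{S_p}\frac{f_n-f\theta_s}{V}\,ds,\label{eq:transport}\\
-\int_{S_p}f\theta_s\,ds&=\iint_{\Omega_p}(f_s\theta_n-f_n\theta_s)\,dx\,dy.\label{eq:green}
\end{align}
The first is the divergence theorem for $f\mathbf n$, combined with $dx\,dy=ds\,dp/V$. The second is Green's theorem for the form $f\,d\theta$, which vanishes along the bed. Only first derivatives occur in it, so it holds for $C^1$ functions by approximation.

In the moving frame a particle travels along its streamline with velocity $-V\mathbf e$. Set
\[
\tau(p)=\int_{S_p}\frac{ds}{V},\qquad K(p)=\int_{S_p}V\,ds.
\]
Then \eqref{eq:frame} reads $K(p_0)=cL$, so $c>0$, and $\tau$ is the time in which the particle falls one wavelength behind the wave. Its physical path $(X(t),Y(t))$ therefore satisfies
\[
X(t+\tau)=X(t)+D,\qquad Y(t+\tau)=Y(t),\qquad D(p)=c\tau(p)-L.
\]
We call $D$ the \emph{drift}. The path is closed if $D=0$ and unbounded otherwise. The mean velocity $D/\tau=c-L/\tau$ increases with $p$ exactly when $D$ does.

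Part of the drift is due to the \emph{current}, which we measure by the circulation per unit wavelength,
\[
U(p)=\frac1L\int_{S_p}(u\,dx+v\,dy)=c-\frac{K(p)}{L}.
\]
Accordingly we split
\begin{equation}\label{eq:split}
D=U\tau+\delta,\qquad \delta=\frac{K\tau}{L}-L,
\end{equation}
and call $\delta$ the \emph{wave-induced drift}. The quotient $\delta/\tau$ corresponds to the pseudomomentum of \cite{AM}. In a laminar flow $\delta=0$, while in an irrotational wave $U=0$ and $\delta=D$.

\section{Streamlines and the dynamic pressure}\label{sec:pressure}

This section contains two lemmas, on which the study of the drift is based, and a pointwise result for symmetric waves. All three hold for an arbitrary vorticity function. We state them first and prove them afterwards. Let $I_p$ denote the compact interval $P(S_p)$.

\begin{lem}[The curvature]\label{lem:curv}\
\begin{enumerate}
\item The speed $V$ is not constant on the bed.
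\item If $\Phi$ is of class $C^1$ near $I_p$ and $\Phi'\ge0$ on $I_p$, then
\[
\int_{S_p}\Phi(P)\,\theta_s\,ds\le0.
\]
The inequality is strict if $p>p_0$ and $\Phi'>0$ on $I_p$.
\end{enumerate}
\end{lem}

On average, then, a streamline is concave where the pressure is high, which by \eqref{eq:P} is where the flow along it is slow.

\begin{lem}[The dynamic pressure]\label{lem:convex}
Let $p_0\le p_1<p_2\le0$.
\begin{enumerate}
\item We have $I_{p_1}\subset I_{p_2}$. In particular, $V$ is not constant on any streamline.
\item If $F\in C^2(I_{p_2})$ is positive and convex, then
\[
\int_{S_{p_1}}F(P)\,ds<\int_{S_{p_2}}F(P)\,ds.
\]
\end{enumerate}
\end{lem}

The choice $F=1$ shows that the length of the streamlines increases strictly from bed to surface.

The remaining statements are needed only in Section~\ref{sec:trajectories}. Call a wave \emph{regular} if $\psi\in C^3(\overline\Omega)$ is even in $x$, if $\psi_y<0$ in $\overline\Omega$, and if $S$ is the graph of an even function $\eta$ with $\eta'<0$ on $(0,L/2)$. The waves constructed in \cite{CS04} are of this kind.

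\begin{prop}\label{prop:mono}
In a regular wave, $P_s<0$ and $V_s>0$ for $0<x<L/2$, on every streamline.
\end{prop}

\begin{cor}[The horizontal velocity]\label{cor:u}
Consider a regular wave.
\begin{enumerate}
\item On every streamline, $u$ takes its minimum on the trough line and nowhere else.
\item If $\gamma\le0$, and $u_x\le0$ for $0<x<L/2$, then $u$ is strictly decreasing from crest to trough along every streamline.
\end{enumerate}
\end{cor}

The hypothesis on $u_x$ was verified by Strauss and Wheeler \cite[Sections 2 and 3]{SW} when $\gamma,\gamma',\gamma''\le0$. Their result covers the regular waves of class $C^4$ in any connected set which contains a laminar flow and along which $|\gamma(0)|V<g$ at the trough. If $|\gamma(0)|$ is small enough, this includes the entire continuum of \cite{CS04}. For earlier results on the horizontal velocity along streamlines, see \cite[Lemma 3.2]{E} and \cite{B}.

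\begin{proof}[Proof of Lemma~\ref{lem:curv}]
i) The function $\psi_x\in C^1(\overline\Omega)$ is a weak solution of $\Delta\psi_x+\gamma'(\psi)\psi_x=0$, and it vanishes on the bed. If $V$ were constant there, then $\nabla\psi_x$ would vanish on the bed too. The extension of $\psi_x$ by zero to $y<-d$ would then solve an equation of the same form with a bounded potential. By unique continuation \cite{Car}, a solution vanishing on an open set vanishes identically. Hence $\psi_x\equiv0$ and $S$ is flat, contrary to assumption.

ii) Continue $\Phi|_{I_p}$ to a $C^1$ function on $\mathbb R$ which is affine on either side of $I_p$. This preserves the sign of $\Phi'$. From \eqref{eq:green} and \eqref{eq:CR} we get
\begin{equation}\label{eq:key}
-\int_{S_p}\Phi(P)\,\theta_s\,ds=\iint_{\Omega_p}\Phi'(P)\,V^2|\nabla\theta|^2\,dx\,dy\ge0.
\end{equation}
If $\Phi'>0$ and $p>p_0$, equality forces $\nabla\theta=0$ in $\Omega_p$. Then $V_s=0$ on the bed by \eqref{eq:V}, which contradicts i).
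\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Let $F\in C^2(\mathbb R)$. By \eqref{eq:transport} and \eqref{eq:CR},
\[
\frac{d}{dp}\int_{S_p}F(P)\,ds=-\int_{S_p}\Bigl(F'(P)V+\frac{F(P)}{V}\Bigr)\theta_s\,ds.
\]
Fix $p$. On $S_p$ we have $V=W(P)$, where $W(\xi)=\sqrt{2\Gamma(p)-2\xi}$ is smooth and positive near $I_p$. The expression in brackets is therefore $\Phi(P)$ with $\Phi=F'W+F/W$. Since $W'=-1/W$, the terms containing $F'$ cancel in the derivative, and
\[
\Phi'=F''W+\frac{F}{W^3}.
\]
Lemma~\ref{lem:curv} now shows that
\begin{equation}\label{eq:monoF}
\frac{d}{dp}\int_{S_p}F(P)\,ds\ge0\qquad\text{if }F\ge0\text{ and }F''\ge0\text{ on }I_p,
\end{equation}
with strict inequality if moreover $p>p_0$ and $F>0$ on $I_p$.

i) The function $F(\xi)=\operatorname{dist}(\xi,I_{p_2})^3$ is non-negative, convex and $C^2$ on $\mathbb R$. The integral of $F(P)$ over $S_{p_2}$ is zero, so by \eqref{eq:monoF} the same is true over $S_{p_1}$. Hence $I_{p_1}\subset I_{p_2}$. In particular every $I_p$ contains $I_{p_0}$, which has positive length by Lemma~\ref{lem:curv}~i).

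ii) Extend $F$ in any way to a $C^2$ function on $\mathbb R$. By i), the strict form of \eqref{eq:monoF} applies for all $p\in(p_1,p_2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
It follows from \eqref{eq:CR} that
\begin{equation}\label{eq:elliptic}
\operatorname{div}(V^2\nabla\theta)=0,\qquad\operatorname{div}(V^{-2}\nabla P)=0.
\end{equation}
In the half-period $0<x<L/2$ the function $\theta$ is negative on the surface and zero on the rest of the boundary, hence negative inside. By \eqref{eq:V} and \eqref{eq:CR} we must show that $\theta_n<0$ for $0<x<L/2$. On the bed this is Hopf's lemma. On the surface $P-gy$ is constant, so that $V^2\theta_n=g\sin\theta<0$. For the interior we take $(P,\theta)$ as independent variables and apply the method of moving planes.

\emph{Step 1: the change of variables.} Identify points that differ by a period, and let $Z=(P,\theta)$. On the surface $P-g\eta$ is constant and $\theta=\arctan\eta'$. So $Z$ maps the surface one-to-one onto the boundary of a domain
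\[
G=\{(P,\theta):P_-<P<P_+,\ |\theta|<\Theta(P)\},
\]
where $\Theta$ is continuous, positive on $(P_-,P_+)$ and zero at $P_\pm$. The bed is mapped onto the segment $J=I_{p_0}\times\{0\}$, which lies in $\overline G$ by Lemma~\ref{lem:convex}.

By \eqref{eq:CR} we have $\det DZ=V^2|\nabla\theta|^2$ and $|DZ|^2=(1+V^4)|\nabla\theta|^2$. Thus $Z$ is a non-constant quasiregular map. Such a map is the composition of an orientation-preserving homeomorphism and a holomorphic function \cite[Section 5.5]{AIM}. Consequently $Z$ is open, and the number of preimages of a point not on $\partial G\cup J$, counted with their positive multiplicities, is the winding number of the image of the boundary. The segment $J$ contributes nothing to it. So points outside $\overline G$ have no preimage, and points of $G\setminus J$ have exactly one.

Since $Z$ is open and $G\setminus J$ is dense in $G$, it follows that $Z$ maps $\Omega$ injectively into $G$. No point $z\in\Omega$ is sent to $J$, for otherwise points near $z$ would share their images with points near the bed. Hence $Z$ is a homeomorphism of $\Omega$ onto $G\setminus J$.

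By the Hartman--Wintner theorem \cite{HW}, at least four level arcs of a non-constant solution of the first equation in \eqref{eq:elliptic} meet at any interior critical point. But each level set of $\theta$ in $\Omega$ is homeomorphic to an open subset of a line. Therefore $\nabla\theta\neq0$ and $\det DZ>0$ in $\Omega$. The same holds at surface points where $\theta\ne0$, because $V^2\theta_n=g\sin\theta$ there.

We may thus write $p=w(P,\theta)$. On $\overline G$, with the two points $(P_\pm,0)$ removed, $w$ is continuous, and away from $J$ it is $C^2$ up to the boundary. It equals $0$ on $\partial G$ and $p_0$ on $J$, and $p_0<w<0$ in $G\setminus J$.

\emph{Step 2: the equation for $w$.} The gradients of $P$ and $\theta$ are orthogonal, with $|\nabla P|=V^2|\nabla\theta|$, and $V\nabla V=\gamma\nabla p-\nabla P$. Hence \eqref{eq:elliptic} and $|\nabla p|=V$ give
\begin{gather*}
\Delta P=2V^2(\gamma w_P-1)|\nabla\theta|^2,\qquad\Delta\theta=-2\gamma V^{-2}w_\theta|\nabla\theta|^2,\\
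1=(V^2w_P^2+V^{-2}w_\theta^2)|\nabla\theta|^2.
\end{gather*}
Inserting this in $\gamma=\Delta p=(V^4w_{PP}+w_{\theta\theta})|\nabla\theta|^2+w_P\Delta P+w_\theta\Delta\theta$, we obtain
\begin{equation}\label{eq:w}
V^4w_{PP}+w_{\theta\theta}+\gamma V^2w_P^2-3\gamma V^{-2}w_\theta^2-2V^2w_P=0
\end{equation}
in $G\setminus J$, where $V^2=2\Gamma(w)-2P$ and $\gamma=\gamma(-w)$. This equation is uniformly elliptic, and invariant under every reflection $\theta\mapsto2\beta-\theta$.

\emph{Step 3: moving planes.} Fix $\beta_0\in(0,\max\Theta)$. For $\beta_0\le\beta<\max\Theta$ let
\[
z_\beta(P,\theta)=w(P,\theta)-w(P,2\beta-\theta)\quad\text{in}\quad G_\beta=G\cap\{\theta>\beta\}.
\]
The reflected point lies in $G$, since $|2\beta-\theta|<\theta$. So $z_\beta=0$ where $\theta=\beta$, and $z_\beta>0$ on the rest of $\partial G_\beta$.

Let $m>p_0$ be the minimum of $w$ on $\overline G\cap\{\theta\ge\beta_0\}$. Wherever $z_\beta<(m-p_0)/2$, both the point and its reflection belong to the compact set
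\[
\{(P,\theta)\in\overline G:\ \Theta(P)\ge\beta_0,\ w\ge(m+p_0)/2\}.
\]
This set avoids $J$, and the first and second derivatives of $w$ are bounded on it. At the two points the values of $V^2$, and those of $\gamma$, differ by at most a constant times $|z_\beta|$. Subtracting the two copies of \eqref{eq:w}, we see that in $\{z_\beta<(m-p_0)/2\}$ the function $z_\beta$ solves a homogeneous linear elliptic equation, with ellipticity constants and coefficient bounds independent of $\beta$.

For such equations the maximum principle holds in all open sets of sufficiently small measure, regardless of the sign of the zeroth-order coefficient \cite[Proposition 1.1]{BN}. So there is an $\varepsilon>0$, independent of $\beta$, such that $\{z_\beta<0\}$ is either empty or of measure at least $\varepsilon$.

The set of $\beta\in[\beta_0,\max\Theta)$ for which $z_\beta\ge0$ is closed, and it contains all $\beta$ near $\max\Theta$, since $G_\beta$ then has small measure. It is also open. Indeed, if $z_\beta\ge0$, then $z_\beta>0$ in $G_\beta$ by the strong maximum principle, because every component of $G_\beta$ has boundary points at which $z_\beta>0$. For nearby parameters the function stays positive on any given compact subset of $G_\beta$, so the set where it is negative has measure less than $\varepsilon$ and is empty.

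Hence $z_\beta>0$ in $G_\beta$ for all $\beta$, and Hopf's lemma at $\theta=\beta$ gives $w_\theta(P,\beta)>0$. As $\beta_0$ was arbitrary, $w_\theta>0$ in $G\cap\{\theta>0\}$, and by symmetry $w_\theta<0$ in $G\cap\{\theta<0\}$. It remains to note that $V\theta_n=\nabla p\cdot\nabla\theta=w_\theta|\nabla\theta|^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:u}]
i) We have $c-u=V\cos\theta\le V$, with equality on the trough line, and by Proposition~\ref{prop:mono} the maximum of $V$ along a streamline is attained only there.

ii) Differentiating $u=c-V\cos\theta$ and using \eqref{eq:V}, we find
\[
u_s=V(\theta_n\cos\theta+\theta_s\sin\theta),\qquad
u_x=V(\theta_n\cos2\theta+\theta_s\sin2\theta)+\gamma\sin\theta\cos\theta.
\]
Thus $2u_s\cos\theta=u_x-V_s-\gamma\sin\theta\cos\theta$. This is negative for $0<x<L/2$, where $V_s>0$ and $-\pi/2<\theta\le0$.
\end{proof}

\section{The forward drift}\label{sec:forward}

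We come to the main results. The first theorem concerns an individual wave. The second shows that its conditions for a forward and for a monotone drift are optimal. Again the proofs follow the statements.

\begin{thm}\label{thm:main}
The following holds for every wave.
\begin{enumerate}
\item Whatever the vorticity, for $p_0\le p_1<p_2\le0$ we have
\begin{equation}\label{eq:main}
\tau(p_2)>\int_{S_{p_1}}\frac{ds}{\sqrt{V^2+2\Gamma(p_2)-2\Gamma(p_1)}},
\end{equation}
the quantity under the root being positive.
\item If $p_1<p_2$ and $\Gamma(p_2)\le\Gamma(p_1)$, then $D(p_2)>D(p_1)$. If $\Gamma(p)\le0$, then $D(p)>0$. The wave-induced drift $\delta$ is always positive.
\item On each streamline above the bed on which $\gamma\le0$, we have $D'>0$ and $\delta'>0$. In particular, if the vorticity is non-positive, then the drift and the wave-induced drift are both positive and strictly increasing from bed to surface.
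\item On each streamline on which $\gamma\le0\le\gamma'$, we have $(\log\tau)''>0$, and hence $D''>0$.
\item If $\gamma>0$ on the bed, then $D'(p_0)<0$ and $\delta'(p_0)<0$.
\end{enumerate}
\end{thm}

Part iii) contains all three assertions of \cite[Theorem 4.1]{E}. It asks for a sign of the vorticity only on the streamline in question. Together with v) it shows that, in any single wave of constant vorticity, the drift increases from bed to surface if and only if $\gamma\le0$. Part iv) is a rotational counterpart of the convexity found in \cite{LY}.

\begin{thm}\label{thm:sharp}
Fix $g$, $p_0$ and $\gamma$, and consider all waves, of any period, with these data.
\begin{enumerate}
\item Let $p_1<p_2$. Then $D(p_2)>D(p_1)$ for every wave if and only if $\Gamma(p_2)\le\Gamma(p_1)$.
\item The drift is strictly increasing in every wave if and only if $\gamma\le0$.
\item If $\Gamma\le0$ on $[p_0,0]$, then all particles in all waves drift forward. Otherwise there is a wave which contains forward-drifting, backward-drifting and closed paths.
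\end{enumerate}
\end{thm}

The counterexamples are supplied by the next lemma. It is a variant of the local bifurcation in \cite{CS04}. Leaving the period free allows us to dispense with any size condition on $\gamma$.

\begin{lem}\label{lem:small}
For any $g$, $p_0$ and $\gamma$ there are a number $\lambda>-2\min\Gamma$ and a sequence of symmetric waves, monotone from crest to trough and with $u<c$, along which
\[
\frac{D(p)}{L}\longrightarrow\sqrt{\frac{\lambda}{\lambda+2\Gamma(p)}}-1\qquad\text{uniformly on }[p_0,0].
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Put $a=\sqrt{\lambda+2\Gamma}$. Since $\Gamma$ is Lipschitz, $\int_{p_0}^0a^{-3}\,dp\to\infty$ as $\lambda$ decreases to $-2\min\Gamma$. We fix $\lambda$ so that $g\int_{p_0}^0a^{-3}\,dp>1$.

For waves with $u<c$ and period $2\pi/\sqrt\mu$, regard the height $h=y+d$ as a function of $q=\sqrt\mu\,x$ and $p$. Then \eqref{eq:problem} is equivalent \cite{CS04} to
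\begin{equation}\label{eq:h}
\begin{cases}
(1+\mu h_q^2)h_{pp}-2\mu h_ph_qh_{pq}+\mu h_p^2h_{qq}+\gamma h_p^3=0,&p_0<p<0,\\
1+\mu h_q^2+(2gh-Q)h_p^2=0,&p=0,
\end{cases}
\end{equation}
with $h_p>0$, and $h=0$ for $p=p_0$. If $H(p)=\int_{p_0}^pa^{-1}\,dr$ and $Q=a(0)^2+2gH(0)$, then $h=H$ is a solution for every $\mu>0$.

We work with functions that are even and $2\pi$-periodic in $q$, and fix $\alpha\in(0,1)$. The left-hand sides of \eqref{eq:h} depend smoothly on $\mu$ and on $h\in C^{2,\alpha}$, $h|_{p=p_0}=0$, with values in $C^\alpha\times C^{1,\alpha}$. The derivative with respect to $h$ at $H$ is
\[
\mathcal L_\mu f=\Bigl(a^{-3}\bigl[(a^3f_p)_p+\mu af_{qq}\bigr],\ 2a^{-2}(gf-a^3f_p)\big|_{p=0}\Bigr),
\]
which by Schauder theory is Fredholm of index zero.

Consider the Sturm--Liouville problem
\[
-(a^3M')'=\nu aM,\qquad M(p_0)=0,\qquad a(0)^3M'(0)=gM(0).
\]
Its quadratic form $\int_{p_0}^0a^3M'^2\,dp-gM(0)^2$ is negative for $M=\int_{p_0}^pa^{-3}\,dr$, by the choice of $\lambda$, and positive definite on the hyperplane $M(0)=0$. So the lowest eigenvalue, $-\mu_*$, is negative, all the others are positive, and its eigenfunction $M$ satisfies $M(0)\ne0$. Expansion in a cosine series shows that the kernel of $\mathcal L_{\mu_*}$ is spanned by $\varphi=M(p)\cos q$.

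If $(f_1,0)$ is in the range of $\mathcal L_{\mu_*}$, integration by parts gives $\iint a^3f_1\varphi\,dq\,dp=0$. Hence $\partial_\mu\mathcal L_\mu\varphi=(-a^{-2}\varphi,0)$ is not in the range. These are the hypotheses of the Crandall--Rabinowitz theorem \cite{CR}, which yields solutions
\[
h=H+\varepsilon\varphi+o(\varepsilon)\ \text{ in }C^{2,\alpha},\qquad\mu=\mu_*+o(1),\qquad\varepsilon\to0.
\]
For small $\varepsilon$ with $\varepsilon M(0)>0$ we have $h_p>0$, and $h_q(q,0)<0$ on $(0,\pi)$. Finally, $h_p=1/(c-u)$. So $\tau(p)/L$ is the mean of $h_p(\cdot,p)$, and $c$ is the mean of $1/h_p(\cdot,p_0)$. These tend to $1/a(p)$, uniformly, and to $\sqrt\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
i) The function $F(\xi)=(2\Gamma(p_2)-2\xi)^{-1/2}$ is smooth, positive and convex on $I_{p_2}$, and this interval contains $I_{p_1}$. By \eqref{eq:P}, $F(P)$ equals $1/V$ on $S_{p_2}$, and on $S_{p_1}$ it equals the integrand in \eqref{eq:main}. Now apply Lemma~\ref{lem:convex}~ii).

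ii) If $\Gamma(p_2)\le\Gamma(p_1)$, the right-hand side of \eqref{eq:main} is at least $\tau(p_1)$, so $D(p_2)>D(p_1)$. Since $V$ is not constant on $S_p$, the Cauchy--Schwarz inequality gives
\[
K\tau>\Bigl(\int_{S_p}ds\Bigr)^2\ge L^2,
\]
that is, $\delta>0$. By \eqref{eq:frame} we have $D(p_0)=\delta(p_0)>0$. Taking $p_1=p_0$, we conclude that $D(p)\ge D(p_0)>0$ whenever $\Gamma(p)\le0$.

iii) Let
\[
N(p)=\int_{S_p}V^{-3}\,ds,\qquad A(p)=-2\int_{S_p}V^{-2}\theta_s\,ds.
\]
From \eqref{eq:transport} and \eqref{eq:V} we obtain
\begin{equation}\label{eq:tauprime}
\tau'=-\int_{S_p}\frac{\gamma+2V\theta_s}{V^3}\,ds=A-\gamma N,\qquad K'=\gamma\tau.
\end{equation}
(The second identity underlies \cite[Lemma 4.2]{E}.) Therefore
\begin{equation}\label{eq:Dprime}
D'=c(A-\gamma N),\qquad L\delta'=KA-\gamma(KN-\tau^2).
\end{equation}
Here $KN>\tau^2$, again by the Cauchy--Schwarz inequality. On $S_p$ the function $V^{-2}=(2\Gamma(p)-2P)^{-1}$ has a positive derivative with respect to $P$. So Lemma~\ref{lem:curv} gives $A(p)>0$ for $p>p_0$, and both expressions in \eqref{eq:Dprime} are positive if $\gamma\le0$ on $S_p$.

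iv) By \eqref{eq:green} and \eqref{eq:V},
\[
A(p)=4\iint_{\Omega_p}\frac{V|\nabla\theta|^2+\gamma\theta_s}{V^3}\,dx\,dy.
\]
From this and \eqref{eq:transport},
\[
A'=4\int_{S_p}\Bigl(\frac{|\nabla\theta|^2}{V^3}+\frac{\gamma\theta_s}{V^4}\Bigr)ds,\qquad
N'=-\int_{S_p}\Bigl(\frac{3\gamma}{V^5}+\frac{4\theta_s}{V^4}\Bigr)ds.
\]
Since $\frac{d}{dp}\gamma(-p)=-\gamma'$, we have $\tau''=A'-\gamma N'+\gamma'N$, which can be arranged as
\[
\tau''=\int_{S_p}\frac{(\gamma+2V\theta_s)^2}{V^5}\,ds
+\int_{S_p}\Bigl(\frac{4\theta_n^2+\gamma'}{V^3}+\frac{2\gamma^2}{V^5}\Bigr)ds
+4\gamma\int_{S_p}\frac{\theta_s}{V^4}\,ds.
\]
The first term is at least $\tau'^2/\tau$, by \eqref{eq:tauprime} and the Cauchy--Schwarz inequality. The second is positive, because $\gamma'\ge0$ and $V\theta_n=-V_s$ does not vanish identically on $S_p$. The third is non-negative, by Lemma~\ref{lem:curv} and $\gamma\le0$. Hence $\tau\tau''>\tau'^2$.

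v) Since $A(p_0)=0$, this follows from \eqref{eq:Dprime}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The conditions are sufficient by Theorem~\ref{thm:main}~ii). If $\Gamma(p_2)>\Gamma(p_1)$, then the waves of Lemma~\ref{lem:small} eventually satisfy $D(p_2)<D(p_1)$. This proves i). It also proves ii), since $\Gamma$ is non-increasing exactly when $\gamma\le0$. If $\Gamma(p)>0$ for some $p$, the same waves eventually satisfy $D(p)<0$. As $D(p_0)>0$, the continuous function $D$ vanishes on some intermediate streamline, and the particles on it have closed paths.
\end{proof}

\section{The particle trajectories}\label{sec:trajectories}

Let us see what an observer at rest in the frame \eqref{eq:frame} would record, first for a current that does not decrease with height and then for a general one.

\subsection{Waves of non-positive vorticity}

Every particle advances, including those on the bed, and the advance per period grows strictly with the height of the streamline. Since $U(p_0)=0$ and $U'=-\gamma\tau/L\ge0$, each of the two terms in \eqref{eq:split} is non-negative and non-decreasing. For constant vorticity the drift is, in addition, a strictly convex function of $p$.

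In a regular wave, Corollary~\ref{cor:u}~i) shows that a particle moves backward at some instant if and only if it does so while the trough passes. Near the bed this always happens, since on the bed $u$ has mean zero and is not constant. Higher up it need not: for $\gamma<0$ the surface particles of a small wave move forward at all times.

Under the hypotheses of Corollary~\ref{cor:u}~ii) we can also describe the shape of the paths. Follow a particle above the bed, with $X(0)=0$, from a passage of the crest at $t=0$ until that of the trough at $t=\tau/2$. Its height and its horizontal velocity both decrease strictly. Thus $X(t)-Dt/\tau$ is strictly concave. By symmetry it vanishes at both ends of the interval, so it is positive in between. The ascent is the mirror image of the descent. The motion is therefore a uniform translation, superposed on the clockwise circuit of a simple closed curve with a vertical axis of symmetry.

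\subsection{Vorticity that is positive somewhere}

A forward drift does not require the vorticity to have one sign. Take a submerged jet, with $\gamma<0$ below its core and $\gamma>0$ above it. As long as $\Gamma\le0$, no wave of any amplitude contains a closed path, although in small waves the drift decreases above the core. Once $\Gamma$ takes a positive value, closed paths occur in exact waves.

Even then, the flow at the bed bounds the drift from below at all heights. Choosing $p_1=p_0$ in \eqref{eq:main}, we get
\[
\tau(p)>\int_0^L\frac{dx}{\sqrt{(c-u(x,-d))^2+2\Gamma(p)}},\qquad p>p_0.
\]
The function $V\mapsto(V^2+2\Gamma)^{-1/2}$ is convex where $V^2\ge\Gamma$. So if $\Gamma(p)\le\min_x(c-u(x,-d))^2$, then Jensen's inequality and \eqref{eq:frame} give
\[
\frac{D(p)}{\tau(p)}>c-\sqrt{c^2+2\Gamma(p)}.
\]
The right-hand side is the velocity at the level $p$ of a laminar flow which has the same $c$ and $\gamma$ and is at rest on the bed. In this range, which includes $\Gamma(p)\le0$, the particles outrun that flow.

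\section{Some comments}\label{sec:comments}

The Bernoulli condition in \eqref{eq:problem} plays no part in Lemmas~\ref{lem:curv} and~\ref{lem:convex}, or in Theorem~\ref{thm:main}. These results hold in the layer between the bed and any non-flat periodic streamline, provided that the closed layer is free of stagnation. They therefore apply to capillary-gravity waves, to the submerged streamlines of extreme waves that are stagnant only at their crests, and to the flow beneath a critical layer. They cannot be continued across a critical layer, since $\tau$ tends to infinity as a separatrix is approached from above.

Finite depth is not essential either. Suppose that the water is infinitely deep, that $\sup\psi_y<0$, and that $v\to0$ uniformly as $y\to-\infty$. Choose $\chi_j\in C^1(\mathbb R)$ vanishing near the origin, with $0\le\chi_j'\uparrow1$ off the origin. Then $\chi_j(\theta)$ vanishes at great depth, and Green's theorem gives \eqref{eq:key} with the factor $\chi_j'(\theta)$ under both integrals. Since the derivatives of $\theta$ vanish almost everywhere on its zero set, we recover \eqref{eq:key} as $j\to\infty$. Strictness follows from unique continuation. Hence \eqref{eq:main} remains valid, with $\Gamma$ any primitive of $\gamma(-p)$, and $\tau'>0$ wherever $\gamma\le0$.

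Two questions about non-positive vorticity are not settled here. We do not know whether the hypothesis on $u_x$ can be removed from Corollary~\ref{cor:u}~ii), which would give the shape of the paths in all regular waves. And while $D$, $D/\tau$ and $\delta$ have been shown to increase, we have not decided whether $\delta/\tau$ always does.

\end{document}
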